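# Sharp consistency thresholds for sparse PCA with a fixed number of samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen, Shen and Marron gave sufficient conditions for consistency of sparse PCA from a fixed number $n$ of Gaussian observations as the dimension grows. They left the non-Gaussian case open. We give necessary and sufficient conditions in three models: Gaussian data with general covariance, arbitrary data with $q\ge2$ moments, and a factor model with independent noise having $q$ moments.

For a $k$-sparse leading eigenvector in dimension $d$ and unit noise level, the critical eigenvalue in the second model is $k(d/k)^{2/(qn)}$. In the third it is $d^{2/(qn)}+k(d/k)^{2/(qn+n-1)}$. Thus the fixed sample size enters the exponent. We construct estimators attaining these thresholds, and the one for the factor model has no tuning parameter.

## 1. Previous results

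Shen, Shen and Marron [1] observe $n$ independent $N(0,\Sigma)$ vectors in $\mathbb R^d$, with $n$ fixed and $d\to\infty$. The eigenvalues satisfy
$$\lambda_1\asymp d^\alpha,\qquad \lambda_2\asymp d^\theta,\qquad \sum_{i\ge2}\lambda_i\asymp d,\qquad 0\le\theta<\alpha\le1,$$
and the leading eigenvector $u$ has $\lfloor d^\beta\rfloor$ nonzero entries. Their main result (Theorem 2.2 of the arXiv version) says that hard thresholding of the first principal component at level $\tau$ is consistent if:

- the smallest nonzero $|u_i|$ has order $d^{-\eta/2}$, which forces $\eta\ge\beta$;
- a sphericity condition and a mixing condition hold;
- $(\log d)^\delta d^{\theta/2}\le\tau\le d^{(\alpha-\eta-c)/2}$ for some $\delta>1/2$ and $c>0$.

This requires $\alpha>\theta+\eta$. Their converse treats one oracle estimator when $\alpha<\beta$. Their Section 6 poses the non-Gaussian problem and gives an example in which thresholding fails.

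The closest later results are as follows.

- **Gaussian white noise.** The minimax rate for strong spikes is $k\log(ed/k)/(n\lambda_1)$. Cai, Ma and Wu [2] prove this for $n\gtrsim k\log(ed/k)$. The sparse SVD theorem of Cai, Li and Ma [3] also covers a bounded number of columns. We do not claim this case as new.
- **General covariance, light tails.** Vu and Lei [4] treat sub-Gaussian data with $n\gtrsim k\log d$. Yata and Aoshima [5] give a tuning-free consistent estimator under exponential moment conditions and $\log d=o(n)$.
- **Heavy tails.** The robust sparse PCA guarantees in [6, 7] concern sample sizes that grow with $d$.
- **Related problems for means.** Comminges, Collier, Ndaoud and Tsybakov [8] obtain the squared rate $k(d/k)^{2/q}$ for one noisy copy of a sparse vector. Aden-Ali et al. [9] obtain the small-sample rate $d^{1/(2\lceil n/2\rceil)}$ for mean estimation in $\ell_\infty$ under finite variance. They use the fact that an order statistic has more moments than a single observation, and we use this principle too.

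To my knowledge, no sharp consistency threshold was known for heavy-tailed sparse PCA with $n\ge2$ fixed, or with $n$ growing more slowly than $\log d$.

## 2. Results

### 2.1 Models

Fix $n\ge1$, $q\ge2$, and a law $\nu$ on $\mathbb R$ with mean $0$, variance $1$ and $\nu(\{0\})=0$. The last condition is necessary: otherwise all $n$ scores vanish with positive probability.

The numbers $\lambda,\sigma>0$ and the integers $1\le k,r\le d$ may depend on $d$. We assume $r\to\infty$ and put $\kappa=\min(k,r)$. We observe $n$ independent copies of a centred vector $X\in\mathbb R^d$ whose law lies in one of three classes.

**General laws, $\mathcal H_q$.** The covariance has a simple largest eigenvalue $\lambda_1\ge\lambda$, with a unit eigenvector $u$ having at most $k$ nonzero entries. The score $z=u^\top X/\sqrt{\lambda_1}$ has law $\nu$. The residual $\xi=(I-uu^\top)X$ satisfies
$$\sigma_i:=\|\xi_i\|_{L^q}\le\sigma,\qquad \sum_i\sigma_i^2\le\sigma^2r. \tag{1}$$
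No independence is assumed among $z,\xi_1,\dots,\xi_d$. For $q=2$, condition (1) follows from the spectral bounds
$$\lambda_2\le\sigma^2,\qquad \sum_{i\ge2}\lambda_i\le\sigma^2r. \tag{2}$$

**Gaussian laws, $\mathcal G$.** These are the Gaussian members of $\mathcal H_2$, with $\nu=N(0,1)$.

**Independent noise, $\mathcal I_q$.** Here $X=\mu z+\xi$, where $\mu$ has at most $k$ nonzero entries, $\|\mu\|^2\ge\lambda$ and $z\sim\nu$. The variables $z,\xi_1,\dots,\xi_d$ are independent. The $\xi_i$ are centred, have a common variance, and satisfy $\|\xi_i\|_{L^q}\le\sigma$. Their laws are unknown and may differ. The leading eigenvector is $u=\mu/\|\mu\|$. For this class we assume that $n\ge2$ and that $\nu$ has a density, and we set $r=d$.

The loss of a unit vector $\hat u$ is $L(\hat u,u)=1-\langle\hat u,u\rangle^2$, the squared sine of the angle. All $O_P$ bounds are uniform over the class, with constants depending only on $n,q,\nu$.

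### 2.2 The main theorem

Define
$$\psi_{\mathcal G}=\sigma^2\kappa\log\frac{er}{\kappa},\qquad
\psi_{\mathcal H}=\sigma^2\kappa\Big(\frac r\kappa\Big)^{\frac2{qn}},\qquad
\psi_{\mathcal I}=\sigma^2\Big[d^{\frac2{qn}}+k\Big(\frac dk\Big)^{\frac2{qn+n-1}}\Big].$$

**Theorem 1.** Take any of the three classes, with its $\psi$, and let $\mathcal R_d=\inf_{\hat u}\sup\mathbb E L(\hat u,u)$ be its minimax risk.

(a) An estimator defined in Section 2.3 satisfies $L(\hat u,u)=O_P(\psi/\lambda)$.

(b) If $\lambda/\psi$ is bounded along a subsequence, then $\liminf\mathcal R_d>0$ along it. Hence **uniformly consistent estimation is possible if and only if $\lambda/\psi\to\infty$.**

(c) If $\lambda/\psi\to0$, then $\mathcal R_d\to1$. That is, every estimator is strongly inconsistent for some sequence of laws in the class.

(d) For $\mathcal G$ and $\mathcal H_q$ with $k\ge2$, the rate in (a) is optimal. For some $c>0$ and all large $d$,
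$$\inf_{\hat u}\sup\mathbb P\big(L(\hat u,u)\ge c\min(1,\psi/\lambda)\big)\ge\tfrac12 .$$

The laws used in the lower bounds for $\mathcal G$ and $\mathcal H_q$ also satisfy (2). The theorem therefore remains true if (2) is added to the definitions of those classes.

In the scaling of [1], the critical values of $\alpha$ are:

| Model | Critical $\alpha$ |
|---|---|
| Gaussian | $\min\{1,\ \theta+\beta\}$ |
| Arbitrary, $q$ moments | $\min\{1,\ \theta+\beta+\frac{2(1-\theta-\beta)}{qn}\}$ |
| Independent noise, $q$ moments ($\theta=0$) | $\max\{\frac2{qn},\ \beta+\frac{2(1-\beta)}{qn+n-1}\}$ |

The counterexample in [1, Section 6] has $n=1$, $q=2$ and $\beta=\theta=0$. Theorem 1 shows that its eigenvector can be estimated consistently as soon as $n>1/\alpha$.

### 2.3 The estimators

Let $\mathbf X$ be the $d\times n$ data matrix, with rows $x_1,\dots,x_d\in\mathbb R^n$. Each estimator is the normalisation of a vector $\tilde y$, and is an arbitrary unit vector if $\tilde y=0$. Define the *signed minimum*
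$$f(x)=\operatorname{sgn}(x^{(1)})\min_{j\le n}|x^{(j)}|,\qquad x=(x^{(1)},\dots,x^{(n)})\in\mathbb R^n.$$

**Theorem 2 (thresholding).** Let $\tilde y_i=y_i\mathbf 1\{|y_i|>\tau\}$, in either of the following cases.

(i) The class is $\mathcal G$, $y=\mathbf X\hat v$ for a leading unit eigenvector $\hat v$ of $\mathbf X^\top\mathbf X$, and $\tau\ge\tau_{\mathcal G}:=2\sigma\sqrt{\log(r/\kappa)}$.

(ii) The class is $\mathcal H_q$, $y_i=f(x_i)$, and $\tau\ge\tau_{\mathcal H}:=\sigma(r/k)^{1/(qn)}\mathbf 1\{r>k\}$.

Then $L(\hat u,u)=O_P\big((\psi+k\tau^2)/\lambda\big)$.

The smallest permitted $\tau$ gives Theorem 1(a) for these two classes.

The estimator in (i) is exactly that of [1]. Under their hypotheses, $\tau\ge\tau_{\mathcal G}$ for large $d$ and $\psi_{\mathcal G}\lesssim k\tau^2=o(\lambda_1)$. So (i) contains their main theorem and removes the minimum-entry, sphericity and mixing conditions. It also improves the bound $1-|\langle\hat u,u\rangle|=o_P(d^{-\varsigma/2})$ of their Theorem 2.3 to $o_P(d^{-\varsigma})$.

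For $\mathcal I_q$, let $\pi$ swap the first two coordinates of $\mathbb R^n$. Let $\mathcal A$ be the family of truncated double cones
$$\{x:\ |\langle w,x\rangle|\ge\|x\|,\ |f(x)|\ge s\},\qquad w\in\mathbb R^n,\ s\ge0 .$$
The **mirror estimator** chooses $\hat A\in\mathcal A$ to maximise
$$V(A)=\sum_{i=1}^df(x_i)^2\big[\mathbf 1_A(x_i)-3\cdot\mathbf 1_A(\pi x_i)\big] \tag{3}$$
and sets $\tilde y_i=f(x_i)\mathbf 1_{\hat A}(x_i)$.

This is the estimator in Theorem 1(a) for $\mathcal I_q$. It uses none of $k,\sigma,\lambda,q,\nu$. It can be computed with $d^{O(n)}$ operations by enumerating the faces of the arrangement $\langle w,x_i\rangle=\pm\|x_i\|$ and the relevant values of $s$. The comparison with a swapped copy is in the spirit of knockoffs [10].

### 2.4 Two complements

The usual thresholding methods cannot reach $\psi_{\mathcal H}$. Call $\hat u$ a *projection rule* if $|\hat u_i|$ is a nondecreasing function of $|\langle x_i,v\rangle|$, where both the function and the unit vector $v$ may depend on the data. This includes PCA, both sparse methods studied in [1], and the estimator of [5].

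**Proposition 3.** If $\lambda=o\big(\sigma^2\kappa(r/\kappa)^{2/q}\big)$, there are laws in $\mathcal H_q$ under which every projection rule is strongly inconsistent.

For example, take $q=2$, $n=10$, $\theta=0$ and $\beta=0.3$. Projection rules fail for every $\alpha<1$, while the signed minimum succeeds for $\alpha>0.37$.

The threshold $\psi_{\mathcal H}$ also persists until $n$ is of logarithmic order.

**Theorem 4.** Suppose also that $\mathbb E|z|^q<\infty$ and $\mathbb E\log|z|>-\infty$. Let $r/k\to\infty$, and let $n$ vary with $d$ subject to $1\le n\le\frac12\log(r/k)$. Over $\mathcal H_q$, we have $\mathcal R_d\to0$ if $\lambda/\psi_{\mathcal H}\to\infty$, and $\mathcal R_d\to1$ if $\lambda/\psi_{\mathcal H}\to0$.

### Notation for the proofs

By scaling, $\sigma=1$. In $\mathcal G$ and $\mathcal H_q$ put $\mu=\sqrt{\lambda_1}\,u$. In all three classes,
$$x_i=\mu_iZ+\zeta_i,$$
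where $Z=(z_1,\dots,z_n)$ is the vector of scores and $\zeta_i$ consists of $n$ independent copies of $\xi_i$. Let $S$ be the support of $\mu$.

For every $c\ne0$, the distance from $c\mu$ to the line $\mathbb R\hat u$ is at most $\|\tilde y-c\mu\|$. Therefore
$$L(\hat u,u)\le\frac{\|\tilde y-c\mu\|^2}{c^2\|\mu\|^2}. \tag{4}$$

## 3. Proof of Theorem 2

**Lemma 5.** We have $f(Z)\neq0$ almost surely. For every $i$,
$$|f(x_i)-\mu_if(Z)|\le\|\zeta_i\|,\qquad \mathbb E|f(\zeta_i)|^{qn}\le\|\xi_i\|_{L^q}^{qn}.$$

*Proof.* The first claim follows from $\nu(\{0\})=0$.

We have $f(ax)=af(x)$ for real $a$, and $f$ is 1-Lipschitz for the maximum norm. The Lipschitz bound is clear when $x^{(1)}$ and $y^{(1)}$ have the same sign. Otherwise
$$|f(x)-f(y)|\le|x^{(1)}|+|y^{(1)}|=|x^{(1)}-y^{(1)}|.$$
This proves the first inequality. For the second, $|f(\zeta_i)|^{qn}\le\prod_j|\zeta_i^{(j)}|^q$, and the factors are independent. ∎

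In both cases of Theorem 2 we can write $y_i=c\mu_i+e_i$ with $|e_i|\le\|\zeta_i\|$. Here $c=\langle Z,\hat v\rangle$ in (i) and $c=f(Z)$ in (ii). Thresholding moves a coordinate by at most $\tau$, so
$$\|\tilde y-c\mu\|^2\le2k\tau^2+2\sum_{i\in S}\|\zeta_i\|^2+\sum_{i\notin S}e_i^2\mathbf 1\{|e_i|>\tau\}. \tag{5}$$
By (1), the middle term has mean at most $2n\kappa$. By (4), it suffices to show that the last sum has mean $O(\psi)$ and that $1/|c|=O_P(1)$.

**Case (ii).** The variable $c=f(Z)$ is nonzero and its law does not depend on $d$, so $1/|c|=O_P(1)$. If $r\le k$, the last sum in (5) has mean at most $nr=n\psi_{\mathcal H}$. If $r>k$, note that $e_i=f(\zeta_i)$ for $i\notin S$. By Lemma 5 the mean is at most
$$\tau_{\mathcal H}^{2-qn}\sum_i\sigma_i^{qn}\le r\,\tau_{\mathcal H}^{2-qn}=\psi_{\mathcal H}.$$

**Case (i).** Here $\|\zeta_i\|^2$ has the law of $\sigma_i^2\chi_n^2$, with $\sigma_i\le1$. The last sum in (5) therefore has mean at most
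$$r\,\mathbb E\big[\chi_n^2\mathbf 1\{\chi_n^2>\tau^2\}\big]\le re^{-\tau^2/4}\,\mathbb E\big[\chi^2_ne^{\chi_n^2/4}\big]\le C_n\kappa .$$

Let $\Xi$ be the matrix with rows $\zeta_i$. Its columns are orthogonal to $\mu$, so
$$\mathbf X^\top\mathbf X=\|\mu\|^2ZZ^\top+\Xi^\top\Xi .$$
Let $v_0$ be a leading unit eigenvector of $\Xi^\top\Xi$, chosen as a function of $\Xi$. Then
$$\|\mu\|^2c^2+\|\Xi\hat v\|^2\ \ge\ \|\mu\|^2\langle Z,v_0\rangle^2+\|\Xi v_0\|^2\ \ge\ \|\mu\|^2\langle Z,v_0\rangle^2+\|\Xi\hat v\|^2 .$$
Thus $|c|\ge|\langle Z,v_0\rangle|$. By Gaussianity $Z$ is independent of $\Xi$, so $\langle Z,v_0\rangle\sim N(0,1)$. Hence $1/|c|=O_P(1)$. ∎

## 4. The mirror estimator: Theorem 1(a) for $\mathcal I_q$

Signal rows lie near the random line $\mathbb RZ$. A large noise row is unlikely to lie near this line, which accounts for the extra $n-1$ in the exponent. The difficulty is that the line is unknown, and noise rows may cluster near other lines. However, each noise row has a $\pi$-invariant law, so a noise cluster is accompanied by a mirror cluster, and (3) penalises it.

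For $A\in\mathcal A$ define
$$M(A)=\sum_{i\in S}f(x_i)^2\mathbf 1_A(x_i),\qquad N(A)=\sum_{i\notin S}f(\zeta_i)^2\mathbf 1_A(\zeta_i).$$
Define $M'(A)$ and $N'(A)$ in the same way, with $\mathbf 1_A(\pi x_i)$ and $\mathbf 1_A(\pi\zeta_i)$ as the indicators. Then $V=M-3M'+N-3N'$.

### Step 1. A uniform bound on the noise

The next lemma uses symmetrisation with a negative drift, as in offset Rademacher bounds [11].

**Lemma 6.** The variable $\Delta=\sup_{A\in\mathcal A}[N(A)-2N'(A)]$ is nonnegative, and $\mathbb E\Delta\le C_{n,q}\,d^{2/(qn)}$.

*Proof.* The empty set belongs to $\mathcal A$, so $\Delta\ge0$.

The rows $\zeta_i$ are independent and have $\pi$-invariant laws. Applying $\pi$ to each row independently with probability $1/2$ therefore preserves the law of $\Delta$. We condition on the original rows and average over these swaps.

The weights $a_i=f(\zeta_i)^2$, $i\notin S$, are unchanged by the swaps. Discard the zero weights, and put $W=(\sum_ia_i^{qn/2})^{2/(qn)}$. The $j$th largest weight is at most $Wj^{-2/(qn)}$. For $l\ge0$, let $G_l$ be the set of indices whose rank lies in $[2^l,2^{l+1})$. Then
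$$a_i\le B_l:=W2^{-2l/(qn)}\qquad(i\in G_l).$$

Fix $A$, and let $D_i(A)$ be the contribution of row $i$ to $N(A)-2N'(A)$ after the random swap. There are three possibilities:

- if neither $\zeta_i$ nor $\pi\zeta_i$ lies in $A$, then $D_i(A)=0$;
- if both do, then $D_i(A)=-a_i$;
- otherwise $D_i(A)$ equals $a_i$ or $-2a_i$, each with probability $1/2$.

We have $(e^y+e^{-2y})/2\le1$ on $[0,1/4]$, by convexity and evaluation at the endpoints. By independence,
$$\mathbb E_{\rm swap}\exp\Big(\frac1{4B_l}\sum_{i\in G_l}D_i(A)\Big)\le1. \tag{6}$$

Affine halfspaces in $\mathbb R^n$ have VC dimension $n+1$. By the Sauer–Shelah lemma they cut out at most $(J+1)^{n+1}$ subsets of any $J$ points. Membership of $x\ne0$ in $A$ is determined by two halfspace conditions on $x/\|x\|$ and one threshold condition on $|f(x)|$. So $\mathcal A$ cuts out at most $(J+1)^{2n+3}$ subsets of any $J$ nonzero points.

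The sum in (6) depends on $A$ only through its trace on the at most $2^{l+1}$ points $\zeta_i,\pi\zeta_i$ with $i\in G_l$. Jensen's inequality and (6) give
$$\mathbb E_{\rm swap}\sup_A\sum_{i\in G_l}D_i(A)\le4B_l(2n+3)\log(2^{l+1}+1).$$
The sum of these bounds over $l$ is at most $C_{n,q}W$. Finally, $\mathbb EW\le d^{2/(qn)}$ by Jensen's inequality and Lemma 5. ∎

### Step 2. An oracle inequality

Since $N'(\hat A)\ge(N(\hat A)-\Delta)/2$,
$$V(\hat A)\le M(\hat A)-\tfrac12N(\hat A)+\tfrac32\Delta .$$
For any $A\in\mathcal A$, possibly random, we also have
$$V(\hat A)\ge V(A)\ge M(A)-3M'(A)-3N'(A).$$
Write $M(A^c)=\sum_{i\in S}f(x_i)^2-M(A)$. Combining the two bounds gives
$$M(\hat A^c)+\tfrac12N(\hat A)\le M(A^c)+3M'(A)+3N'(A)+\tfrac32\Delta. \tag{7}$$
By Lemma 5, the left side of (7) controls the estimation error:
$$\|\tilde y-f(Z)\mu\|^2\le2\sum_{i\in S}\|\zeta_i\|^2+2M(\hat A^c)+N(\hat A). \tag{8}$$

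### Step 3. A good cone

Put
$$\gamma=qn+n-1,\qquad s=(d/k)^{1/\gamma}\ge1,\qquad b=\operatorname{dist}(\pi Z,\mathbb RZ)/\|Z\|.$$
If $b=0$, then $z_1=\pm z_2$. Since $\nu$ has a density, $0<b\le1$ almost surely. The law of $b$ does not depend on $d$. We apply (7) to the set
$$A=\Big\{x:\ \operatorname{dist}(x,\mathbb RZ)\le\frac{b\|x\|}{4s},\ \ |f(x)|\ge s\Big\}\in\mathcal A .$$

*Signal rows.* Let $i\in S$ and $R_i=\|\zeta_i\|$. Suppose first that $|\mu_if(Z)|\ge8s(1+R_i)/b$. By Lemma 5,
$$\|x_i\|\ge|f(x_i)|\ge7s(1+R_i)/b\ge s.$$
Hence $\operatorname{dist}(x_i,\mathbb RZ)\le R_i\le b\|x_i\|/(7s)$, and $x_i\in A$. Moreover,
$$\operatorname{dist}(\pi x_i,\mathbb RZ)\ge b|\mu_i|\|Z\|-R_i\ge b\|x_i\|-2R_i\ge\tfrac57b\|x_i\|,$$
so $\pi x_i\notin A$. Such a row contributes nothing to $M(A^c)+3M'(A)$.

Every other signal row satisfies $|f(x_i)|\le9s(1+R_i)/b$. Therefore
$$M(A^c)+3M'(A)\le324\,s^2b^{-2}\sum_{i\in S}(1+R_i)^2=O_P(ks^2). \tag{9}$$

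*Noise rows.* The direction $Z/\|Z\|$ has a density $g$ with respect to the uniform probability measure on the sphere. The events $E_K=\{g(Z/\|Z\|)\le K\}$ satisfy $\mathbb P(E_K)\to1$ as $K\to\infty$.

For fixed $x\ne0$, the unit vectors $v$ with $\operatorname{dist}(x,\mathbb Rv)\le\|x\|/(4s)$ form two caps of total measure at most $C_ns^{1-n}$. Since $Z$ is independent of the noise, Lemma 5 gives
$$
\begin{aligned}
\mathbb E\big[N'(A)\mathbf 1_{E_K}\big]&\le C_nKs^{1-n}\sum_{i\notin S}\mathbb E\big[f(\zeta_i)^2\mathbf 1\{|f(\zeta_i)|\ge s\}\big]\\
&\le C_nKs^{1-n}\,d\,s^{2-qn}=C_nKks^2 .
\end{aligned}
$$
Thus $N'(A)=O_P(ks^2)$.

Combining this with (7), (8), (9) and Lemma 6,
$$\|\tilde y-f(Z)\mu\|^2=O_P\big(ks^2+d^{2/(qn)}\big)=O_P(\psi_{\mathcal I}).$$
Inequality (4) with $c=f(Z)$ completes the proof. ∎

## 5. Lower bounds: Theorem 1(b)–(d)

### 5.1 Hiding one row in each block

We use the block prior familiar from sparse normal means [12]. Take $\ell$ disjoint blocks of $m\ge2$ rows. In each block $b$, independently choose a uniform index $I_b$. Put $S=\{I_1,\dots,I_\ell\}$.

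Let $\omega$ be side information independent of $S$. Suppose that, given $(\omega,S)$, the rows are independent, with the following laws:

- rows in $S$ have law $Q_\omega$;
- the other rows in the blocks have law $P_\omega$;
- any remaining rows have laws not depending on $S$.

Let $u$ be a random unit vector supported on $S$, with $1/(2\sqrt\ell)\le|u_i|\le2/\sqrt\ell$ for $i\in S$.

**Lemma 7.** Suppose that for every $\omega$ in an event $E$ there is a probability measure $R_\omega$ with
$$Q_\omega\ge aR_\omega,\qquad P_\omega\ge\rho R_\omega,$$
where $a,\rho\in(0,1]$ are constants. Put
$$h=\mathbb P(E)\,a\,\max\Big\{1-\frac1{m\rho},\ \frac{1-e^{-m\rho/2}}2\Big\}.$$
Then every estimator, even one that knows $\omega$, satisfies
$$\mathbb E|\langle\hat u,u\rangle|\le2\sqrt{1-h},\qquad \mathbb EL(\hat u,u)\ge h/16 .$$

*Proof.* We first show that any guess of $I_b$ is wrong with probability at least $h$.

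For $\omega\in E$, generate block $b$ as follows. Independently, mark row $I_b$ with probability $a$ and each other row with probability $\rho$. Draw marked rows from $R_\omega$, and unmarked rows from the appropriate residual laws.

Given $\omega$, the data and the marked set $D$, all elements of $D$ are equally likely to be $I_b$. Given $I_b\in D$, we have $|D|=1+B$ with $B\sim\operatorname{Bin}(m-1,\rho)$. The error probability is therefore at least
$$\mathbb P(E)\,a\,\Big(1-\mathbb E\frac1{1+B}\Big).$$
This is at least $h$, because
$$\mathbb E\frac1{1+B}=\frac{1-(1-\rho)^m}{m\rho}\le\frac1{m\rho},\qquad 1-\mathbb E\frac1{1+B}\ge\frac{\mathbb P(B\ge1)}2\ge\frac{1-e^{-m\rho/2}}2 .$$

Let $p_i=\mathbb P(i\in S\mid\mathbf X,\omega)$. Applying this bound to the posterior mode gives $\mathbb E\max_{i\in\text{block }b}p_i\le1-h$. The $p_i$ sum to one in each block, so $\mathbb E\sum_ip_i^2\le\ell(1-h)$. By Cauchy–Schwarz,
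$$\mathbb E|\langle\hat u,u\rangle|\le\frac2{\sqrt\ell}\,\mathbb E\sum_i|\hat u_i|p_i\le2\sqrt{1-h}.$$

For the second claim, guess $I_b$ by maximising $|\hat u_i|$ over block $b$. If this guess is wrong, then for either sign the block contributes at least
$$(|u_{I_b}|-|\hat u_{I_b}|)^2+\hat u_{I_b}^2\ge u_{I_b}^2/2\ge1/(8\ell)$$
to $\|\hat u\pm u\|^2$. Since $\min_\pm\|\hat u\pm u\|^2\le2L(\hat u,u)$, the claim follows. ∎

### 5.2 Choice of parameters

We give four constructions. Each treats a quantity $\psi=\kappa\,\varphi(r/\kappa)$, as in the following table, where $\gamma=qn+n-1$.

| Construction | Class | $(\kappa,r)$ | $\varphi(y)$ |
|---|---|---|---|
| 1 | $\mathcal G$ | as given | $\log(ey)$ |
| 2 | $\mathcal H_q$ | as given | $y^{2/(qn)}$ |
| 3 | $\mathcal I_q$ | $(1,d)$ | $y^{2/(qn)}$ |
| 4 | $\mathcal I_q$ | $(k,d)$ | $y^{2/\gamma}$ |

For $\mathcal I_q$ we use, at each $d$, the construction corresponding to the larger term of $\psi_{\mathcal I}$.

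Put $\varepsilon=\lambda/\psi$ and
$$\ell=\big\lceil\kappa\min(\sqrt\varepsilon,\tfrac14)\big\rceil,\qquad m=\lfloor r/\ell\rfloor,\qquad t^2=\max(1,\lambda/\ell). \tag{10}$$
For $r\ge4$ we have $\ell\le\kappa$, $m\ge2$, $r/\kappa\le2m$ and $\ell t^2\ge\lambda$. Also $\lambda/\ell\le\max(\sqrt\varepsilon,4\varepsilon)\,\varphi(2m)$. This gives two regimes.

- **Regime (B): $\varepsilon$ is bounded.** Then $t^2=O(\varphi(m))$. We will show that $\mathbb P(E)$, $a$ and $m\rho$ are bounded away from zero.
- **Regime (C): $\varepsilon\to0$.** Then $m\to\infty$, because $r\to\infty$, and $t^2=o(\varphi(m))$. We will show that $\mathbb P(E)\to1$, $a\to1$ and $m\rho\to\infty$.

By Lemma 7, these statements prove (b) and (c) respectively. All the arguments also apply along subsequences.

Below, $M\ge2$ is a large constant in regime (B), and $M\to\infty$ sufficiently slowly in regime (C). The variables $T_i$ are independent of each other and of everything else, with
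$$\mathbb P(T_i=1)=\mathbb P(T_i=-1)=p/2,\qquad\mathbb P(T_i=0)=1-p.$$
Each construction describes one observation $X$. The $n$ observations share $S$ and $\mu$ and are otherwise independent. The blocks lie among the first $r$ coordinates.

### 5.3 The four constructions

**Construction 1.** Let $X=tz\mathbf 1_S+g$, where $g$ is independent of $z$, standard Gaussian on the first $r$ coordinates, and zero elsewhere. This law lies in $\mathcal G$.

Take $\omega=Z$, so that $Q_\omega=N(tZ,I_n)$ and $P_\omega=N(0,I_n)$. Put $v=t^2\|Z\|^2$ and $E=\{v\le\frac12\log m\}$. Then $\mathbb P(E)$ is bounded below in (B) and tends to one in (C).

Under $Q_\omega$, the log likelihood ratio is $N(v/2,v)$. On $E$, the set $\{dQ_\omega/dP_\omega\le\sqrt m\}$ thus has $Q_\omega$-probability at least
$$a=\max\{1/2,\ 1-8/\log m\},$$
by symmetry and Chebyshev's inequality. Let $R_\omega$ be $Q_\omega$ conditioned on this set. We may take $\rho=1/(2\sqrt m)$, so that $m\rho=\sqrt m/2$.

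**Construction 2.** Let $p=(Mt)^{-q}$. Set
$$X_i=tz\quad(i\in S),\qquad X_i=tz\mathbf 1\{|z|\le M\}\,T_i\quad(i\le r,\ i\notin S),$$
and $X_i=0$ for $i>r$.

The covariance is $t^2\mathbf 1_S\mathbf 1_S^\top$ plus a diagonal matrix supported off $S$, whose entries are at most $t^2p<t^2$. So $u=\mathbf 1_S/\sqrt\ell$, $\lambda_1=\ell t^2$, and the score is $z$. Also $\mathbb E|\xi_i|^q\le(Mt)^qp=1$. The law therefore lies in $\mathcal H_q$.

Take $\omega=Z$, $E=\{\|Z\|_\infty\le M\}$, and $R_\omega$ the point mass at $tZ$. Then $a=1$ and $\rho=(p/2)^n$, so
$$m\rho=2^{-n}M^{-qn}\,m/t^{qn}.$$
The ratio $m/t^{qn}$ is bounded below in (B) and diverges in (C), as required.

**Construction 3.** Here $\ell=1$ and $m=d$. Let $p=(Mt)^{-q}$ and $\mu=t\mathbf 1_S$. For all $i\le d$ put
$$\xi_i=tz_i'\mathbf 1\{|z_i'|\le M\}\,T_i,$$
where the $z_i'$ are further independent variables with law $\nu$. The noise is i.i.d. and centred, with $\mathbb E|\xi_i|^q\le1$. So the law lies in $\mathcal I_q$.

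We use no side information. The rows are independent given $S$, because only one of them involves $Z$. Let $R$ be the law of $tZ$ given $\|Z\|_\infty\le M$, and put $w=\nu([-M,M])$. We may take $a=(w(1-p))^n$ and $\rho=(wp/2)^n$. The required bounds follow as in Construction 2.

**Construction 4.** Draw the entries $\mu_i$, $i\in S$, independently and uniformly from $[t,2t]$. Put $H=3Mt$ and $p=H^{-q}/2$. Let the $\xi_i$ be i.i.d. with law
$$(1-p)\operatorname{Unif}[-\tfrac12,\tfrac12]+p\operatorname{Unif}[-H,H].$$
Then $\mathbb E|\xi_i|^q\le2^{-q}+\frac12\le1$. Every resulting law lies in $\mathcal I_q$, and $u=\mu/\|\mu\|$ satisfies the bounds of Section 5.1.

Take $\omega=Z$ and $E=\{|z_1|\ge1/M,\ \|Z\|_\infty\le M\}$. Let $R_\omega$ be the law of $UZ+U'$ for fixed $Z$, where $U$ and $U'$ are independent and uniform on $[t,2t]$ and $[-\frac12,\frac12]^n$ respectively. Then we may take $a=(1-p)^n$.

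On $E$, the measure $R_\omega$ is supported in $[-H,H]^n$. Its density at $x$ is at most
$$\frac1t\int_t^{2t}\mathbf 1\{|x^{(1)}-yz_1|\le\tfrac12\}\,dy\le\frac Mt .$$
The density of $P_\omega$ on this cube is at least $(p/(2H))^n$. We may therefore take
$$\rho=\frac tM\Big(\frac p{2H}\Big)^n=4^{-n}M^{-1}(3M)^{-(q+1)n}\,t^{-\gamma}.$$
The ratio $m/t^\gamma$ is bounded below in (B) and diverges in (C). This completes the proofs of (b) and (c). ∎

**Remark.** The gain from $qn$ to $qn+n-1$ uses both independence and the density of the score. Construction 2 allows a Gaussian score uncorrelated with the noise. For a Rademacher score, the i.i.d. noise $\xi_i=tT_i$ gives $a=(1-p)^n$ and $\rho=(p/2)^n$, and hence again the lower bound $\psi_{\mathcal H}$.

### 5.4 Proof of (d)

Apply Construction 1 or 2 with $(d-1,k-1,r-1)$ in place of $(d,k,r)$. The corresponding threshold $\psi'$ is at least $\psi/2$. Write $\mu'=t\mathbf 1_S$ and $u'=\mu'/\|\mu'\|$.

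There is a constant $\varepsilon_0>0$ such that, for all large $d$, the construction with spike parameter $\varepsilon_0\psi'$ satisfies $\mathbb E|\langle\hat u',u'\rangle|\le1/4$ for every estimator $\hat u'$ that knows $Z$. Otherwise a subsequence with $\varepsilon\to0$ would contradict regime (C).

Append the coordinate $\sqrt\lambda\,z$, adding independent $N(0,1)$ noise to it in the Gaussian case. The resulting law lies in the original class, and its leading eigenvector is proportional to $(\mu',\sqrt\lambda)$. The new row can be simulated from $Z$.

Given $\hat u$, let $\hat u'$ be the normalisation of its first $d-1$ coordinates. By Markov's inequality, $|\langle\hat u',u'\rangle|\le1/2$ with probability at least $1/2$. On that event,
$$L(\hat u,u)\ge\frac{\operatorname{dist}(\mu',\mathbb R\hat u')^2}{\lambda+\|\mu'\|^2}\ge\frac34\cdot\frac{\|\mu'\|^2}{\lambda+\|\mu'\|^2}.$$
Since $\|\mu'\|^2\ge\varepsilon_0\psi/2$, this proves (d), and with it Theorem 1. ∎

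## 6. Proof of Proposition 3

Choose $\ell,m,t$ by (10), with $\varphi(y)=y^{2/q}$. Then $t^q=o(m)$. Put $p=(Mt)^{-q}/2$, where $M\to\infty$ so slowly that $mp\to\infty$. Set
$$X_i=tz\quad(i\le\ell),\qquad X_i=MtT_i\quad(\ell<i\le r),\qquad X_i=0\quad(i>r).$$
The noise coordinates have $L^q$ norm less than one, and $\ell t^2\ge\max(1,\lambda)$. So this law lies in $\mathcal H_q$.

Let $N_j$ count the noise rows whose only nonzero entry is the $j$th. It is binomial with mean $(r-\ell)p(1-p)^{n-1}\gg\ell$. Hence $\min_jN_j/\ell\to\infty$ in probability.

Every unit vector $v$ has a coordinate with $|v_j|\ge n^{-1/2}$. The corresponding $N_j$ rows satisfy $|\langle x_i,v\rangle|\ge Mt/\sqrt n$. Signal rows satisfy $|\langle x_i,v\rangle|\le t\|Z\|$.

With probability tending to one, $\|Z\|<M/\sqrt n$. On this event every projection rule has $\max_{i\le\ell}\hat u_i^2\le1/\min_jN_j$. Thus $\langle\hat u,u\rangle^2\le\ell/\min_jN_j\to0$ in probability. ∎

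## 7. Proof of Theorem 4

All bounds in this section are uniform in $n$.

### Lower bound

Use Construction 2 without truncating $z$, and with
$$\ell=k,\qquad m=\lfloor r/k\rfloor,\qquad t^2=\lambda/k,\qquad p=\min\{1/2,\ (t^q\,\mathbb E|z|^q)^{-1}\}.$$
The law lies in $\mathcal H_q$ as before. Lemma 7 applies with $\mathbb P(E)=a=1$ and $\rho=(p/2)^n$. With $\varepsilon=\lambda/\psi_{\mathcal H}\to0$,
$$m\rho=\min\Big\{m4^{-n},\ \frac{mk}r\big(2\varepsilon^{q/2}\mathbb E|z|^q\big)^{-n}\Big\}\to\infty,$$
because $4^n\le(r/k)^{\log2}$ and $\log 2<1$. Hence $\mathcal R_d\to1$.

### Upper bound

Replace the signed minimum by the regularised geometric mean
$$F(x)=\operatorname{sgn}(x^{(1)})\Big[\prod_{j=1}^n\big(1+|x^{(j)}|^2\big)^{1/n}-1\Big]^{1/2}.$$
Threshold $y_i=F(x_i)$ at $\tau=\sqrt2\,(r/k)^{1/(qn)}$. Then $k\tau^2=2\psi_{\mathcal H}=o(\lambda)$, and in particular $k=o(\lambda)$.

Put $c=\operatorname{sgn}(z_1)\prod_j|z_j|^{1/n}$ and $s=\|Z\|/\sqrt n$. Then $|c|\le s=O_P(1)$. Also $1/|c|=O_P(1)$, since $\mathbb E\big|\log|c|\big|\le\mathbb E\big|\log|z|\big|<\infty$. By (4), it suffices to prove $\|\tilde y-c\mu\|^2=o_P(\|\mu\|^2)$.

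*Off the support.* Put $e=qn/2\ge1$. We use $y^e\le(1+y)^e-1$ for $y\ge0$, independence of the observations, and Minkowski's inequality in $L^{q/2}$. These give
$$\mathbb E|F(\zeta_i)|^{qn}\le\big(\mathbb E(1+\xi_i^2)^{q/2}\big)^n-1\le(1+\sigma_i^2)^e-1\le2^e\sigma_i^2 ,$$
where the last step uses convexity and $\sigma_i\le1$. Hence
$$\mathbb E\sum_{i\notin S}\tilde y_i^2\le2^er\,\tau^{2-qn}=k\tau^2=o(\lambda).$$

*On the support.* Thresholding changes $y$ on $S$ by at most $k\tau^2$ in squared norm. So we need only bound $\sum_{i\in S}(F(x_i)-c\mu_i)^2$.

Let $g(y)=\frac12\log(1+y^2)$, so that $|g'(y)|\le\min(1,1/|y|)$. With $y=\mu_iz$,
$$\big|g(y+\xi_i)-\log|y|\big|\le|\xi_i|\Big(\min\{1,2/|y|\}+\mathbf 1\{|\xi_i|>|y|/2\}\Big)+\tfrac12\log(1+y^{-2}). \tag{11}$$
Moreover,
$$\mathbb P(|\xi_i|>|y|/2)\le\mathbb P\big(|z|\le|\mu_i|^{-1/2}\big)+4/|\mu_i| . \tag{12}$$
By Cauchy–Schwarz, (12) and dominated convergence, the right side of (11) has mean tending to zero as $|\mu_i|\to\infty$, uniformly over the class.

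Averaging (11) over the $n$ observations gives $g(F(x_i))-\log|c\mu_i|\to0$ in probability. By (12), $F(x_i)$ has the sign of $c\mu_i$ with probability tending to one. Since $|c\mu_i|\to\infty$ in probability, we conclude that
$$F(x_i)/(c\mu_i)\to1\quad\text{in probability as }|\mu_i|\to\infty, \tag{13}$$
uniformly in $n$ and over the class.

Fix $\delta>0$, and call $i\in S$ *bad* if $|F(x_i)-c\mu_i|>\delta|c\mu_i|$. The arithmetic–geometric mean inequality gives $|F(x)|\le\|x\|/\sqrt n$. Therefore
$$\sum_{i\in S}(F(x_i)-c\mu_i)^2\le\delta^2s^2\|\mu\|^2+8s^2\sum_{i\text{ bad}}\mu_i^2+\frac2n\sum_{i\in S}\|\zeta_i\|^2 .$$
The last term has mean at most $2k=o(\lambda)$. For every $K>0$,
$$\mathbb E\sum_{i\text{ bad}}\mu_i^2\le kK^2+\|\mu\|^2\sup_{|\mu_i|>K}\mathbb P(i\text{ is bad}).$$
By (13) and $k=o(\lambda)$, this mean is $o(\|\mu\|^2)$. Since $\delta$ is arbitrary, the proof is complete. ∎

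## References

1. D. Shen, H. Shen and J. S. Marron. Consistency of sparse PCA in high dimension, low sample size contexts. *J. Multivariate Anal.* 115 (2013). arXiv:1104.4289.
2. T. T. Cai, Z. Ma and Y. Wu. Sparse PCA: optimal rates and adaptive estimation. *Ann. Statist.* 41 (2013). arXiv:1211.1309.
3. T. T. Cai, H. Li and R. Ma. Optimal structured principal subspace estimation: metric entropy and minimax rates. *J. Mach. Learn. Res.* 22 (2021). arXiv:2002.07624.
4. V. Q. Vu and J. Lei. Minimax sparse principal subspace estimation in high dimensions. *Ann. Statist.* 41 (2013). arXiv:1211.0373.
5. K. Yata and M. Aoshima. Automatic sparse PCA for high-dimensional data. *Statistica Sinica*. arXiv:2209.14891.
6. Z. Yang, K. Balasubramanian and H. Liu. On Stein's identity and near-optimal estimation in high-dimensional index models. arXiv:1709.08795.
7. G. Lecué and L. Neirac. Learning with a linear loss function. Excess risk and estimation bounds for ERM, minmax MOM and their regularized versions. Applications to robustness in sparse PCA. arXiv:2310.17293.
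8. L. Comminges, O. Collier, M. Ndaoud and A. B. Tsybakov. Adaptive robust estimation in sparse vector model. *Ann. Statist.* 49 (2021). arXiv:1802.04230.
9. I. Aden-Ali, Y. Cherapanamjeri, M. M. Høgsgaard, K. G. Larsen and N. Zhivotovskiy. Phase transitions in heavy-tailed mean estimation under $\ell_p$ norms. arXiv:2611.20176 (2026).
10. R. F. Barber and E. J. Candès. Controlling the false discovery rate via knockoffs. *Ann. Statist.* 43 (2015).
11. T. Liang, A. Rakhlin and K. Sridharan. Learning with square loss: localization through offset Rademacher complexity. *COLT* (2015).
12. I. M. Johnstone. *Gaussian Estimation: Sequence and Wavelet Models.* Book manuscript.
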